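# Superadditivity of anti-norms on finite von Neumann algebras: the exact class of functions and exact unitary orbit inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourin and Hiai proved that $\|\psi(A+B)\|_!\ge\|\psi(A)\|_!+\|\psi(B)\|_!$ for rearrangement invariant derived anti-norms and a class $\mathcal S$ of functions $\psi$. We remove the rearrangement invariance and replace $\mathcal S$ by a necessary and sufficient condition: $\psi$ must satisfy Minkowski's determinant inequality for matrices of every size. This class is strictly larger than $\mathcal S$, contains all star-shaped functions, and cannot be tested in any bounded matrix size. We also remove the $\varepsilon$ error term from their unitary orbit inequalities for convex and concave functions.

## 1. Introduction

Let $\mathcal N$ be a von Neumann algebra on a separable Hilbert space, with a faithful normal finite trace $\tau$. Let $\overline{\mathcal N}$ be the $*$-algebra of closed densely defined operators affiliated with $\mathcal N$. We write $\chi_S(X)$ for spectral projections and $X\wedge s$ for $\min(X,s)$.

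A *symmetric norm* is a norm on $\mathcal N$ with $\|UXV\|=\|X\|$ for all unitaries $U,V\in\mathcal N$. It is monotone on $\mathcal N^+$ and continuous for the operator norm [BH, §2]. A *symmetric anti-norm* is a homogeneous, unitarily invariant, superadditive functional $\|\cdot\|_!:\mathcal N^+\to[0,\infty)$ with $\|X+\varepsilon\|_!\to\|X\|_!$ as $\varepsilon\downarrow0$. Both are extended to $\overline{\mathcal N}^+$ by taking the limit of their values at $X\wedge s$ as $s\to\infty$.

A symmetric norm and an exponent $p>0$ give a *derived anti-norm*. By [BH, Proposition 4.4], it is finite on $\overline{\mathcal N}^+$ and is given by
$$\|X\|_!=\|X^{-p}\|^{-1/p}\ \text{ if }\ker X=0,\qquad \|X\|_!=0\ \text{ otherwise}.$$
We study the inequality
$$\|\psi(A+B)\|_!\ge\|\psi(A)\|_!+\|\psi(B)\|_!,\qquad A,B\in\overline{\mathcal N}^+.\tag{1}$$

### Previous results

The best results I know of in this setting are those of Bourin and Hiai [BH].

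1. Inequality (1) holds for all symmetric anti-norms if $\psi\ge0$ is convex and $\psi(0)=0$ (Theorem 5.1). For arbitrary anti-norms, convexity is necessary.
2. Let $\mathcal S$ consist of the functions $f\circ g$, where $f,g:[0,\infty)\to[0,\infty)$ are superadditive, $f$ is log-concave and $g$ is convex. Then (1) holds for $\psi\in\mathcal S$ and anti-norms derived from norms of the form $\rho(\mu(X))$. Here $\mu(X)$ is the singular value function and $\rho$ is a rearrangement invariant norm (Theorem 7.2 and Corollary 7.4).
3. Inequalities (2) and (3) below hold with an error term $\varepsilon1$, for each $\varepsilon>0$ and with unitaries depending on $\varepsilon$ (Theorems 3.1 and 3.2).

For matrices, (2) and (3) are due to Aujla and Bourin [AB], and (3) was recently refined in [AL]. Determinant inequalities for convex functions and for superadditive strictly log-concave functions appear in [BH1]. In von Neumann algebras, the underlying Jensen inequality is known in the forms of spectral dominance, trace inequalities and majorization [BK, HK].

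### New results

Let $\mathfrak M$ be the class of functions $\psi:[0,\infty)\to[0,\infty)$ that satisfy, for every $n\ge1$,
$${\det}^{1/n}\psi(A+B)\ge{\det}^{1/n}\psi(A)+{\det}^{1/n}\psi(B),\qquad A,B\in\mathbb M_n^+.\tag{$M_n$}$$

**Theorem A.** *Let $\psi:[0,\infty)\to[0,\infty)$ be Borel. Inequality (1) holds for every $\mathcal N$ and every derived anti-norm if and only if $\psi\in\mathfrak M$.*

*For fixed $p>0$, it holds for every $\mathcal N$ and every derived anti-norm of exponent $p$ if and only if it holds for $X\mapsto(\operatorname{Tr}X^{-p})^{-1/p}$ on all matrix algebras.*

No continuity of $\psi$ and no rearrangement invariance of the norm is assumed. For example, the norm $\sup_k k^{-1}\operatorname{Tr}|X_k|$ on $\bigoplus_k\mathbb M_k$ is allowed.

**Theorem B.**

(a) *We have $\mathcal S\subset\mathfrak M$, and $h\psi\in\mathfrak M$ whenever $\psi\in\mathfrak M$ and $h\ge0$ is nondecreasing. In particular, $\mathfrak M$ contains every star-shaped function, that is, every $\psi\ge0$ with $\psi(0)=0$ and $\psi(t)/t$ nondecreasing. The function $t^2+t\sin t$ lies in $\mathfrak M\setminus\mathcal S$.*

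(b) *For every $n\ge1$, some function satisfies $(M_1),\dots,(M_n)$ but not $(M_{n+1})$.*

The criterion in Theorem A is an infinite family of matrix inequalities. Part (b) shows that it cannot be truncated.

**Theorem C.** *Let $A,B\in\overline{\mathcal N}^+$. If $g\ge0$ is convex on $[0,\infty)$ with $g(0)=0$, there are unitaries $U,V\in\mathcal N$ with*
$$g(A+B)\ge Ug(A)U^*+Vg(B)V^*.\tag{2}$$
*If $f\ge0$ is concave on $[0,\infty)$, there are unitaries $U,V\in\mathcal N$ with*
$$f(A+B)\le Uf(A)U^*+Vf(B)V^*.\tag{3}$$

Consequently, [BH, Theorem 5.1] holds for every unitarily invariant superadditive functional $\overline{\mathcal N}^+\to[0,\infty]$, with no continuity assumption.

The $\varepsilon$ in [BH] comes from spectral dominance, and it cannot be removed at that level. In a II$_1$ factor, bounded self-adjoint operators $X,Y$ with the same distribution need not be unitarily equivalent, whereas $UXU^*\le Y$ would force equality. We prove instead that the two sides of Jensen's inequality coincide *as operators* on the set where their eigenvalue functions cannot be locally separated.

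Apart from textbook facts [Bh, HJ, KR, Ke], the main external input is the following form of Horn's inequalities. It is used only for Theorem A.

**Theorem H** ([BCDLT, Theorem 0.2], with the embedding into a II$_1$ factor in §8 there). *Let $A,B$ be self-adjoint elements of a von Neumann algebra with a faithful normal tracial state. For every $n$ there are Hermitian $A_n,B_n\in\mathbb M_n$ such that the eigenvalues of $A_n$, $B_n$, $A_n+B_n$ are the averages, over the intervals $(\frac{j-1}n,\frac jn)$, of the quantile functions of $A$, $B$, $A+B$ respectively.*

## 2. Comparison lemmas

Let $T:\mathcal N\to\mathcal Z$ be the centre-valued trace. We use the following standard facts about projections.

- $P\precsim Q$ if and only if $T(P)\le T(Q)$.
- $P\wedge Q^\perp=0$ implies $P\precsim Q$.
- Two finite chains of projections that are termwise equivalent are unitarily conjugate.

For $A\in\mathcal N^+$ and a projection $P$, put $A_P=PAP$. Functions of $A_P$ are always computed in $P\mathcal NP$.

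Let $L$ be an initial interval of $[0,\infty)$. The mean of a probability measure concentrated on a bounded interval lies in that interval. Testing on unit vectors therefore gives
$$\chi_L(A_P)\wedge\chi_{L^c}(A)=0=\chi_L(A)\wedge\chi_{L^c}(A_P).\tag{4}$$
Hence
$$\chi_L(A_P)\precsim\chi_L(A)\precsim\chi_L(A_P)+P^\perp.\tag{5}$$
The same argument with quadratic forms shows that
$$\chi_L(C)\precsim\chi_L(A)\qquad\text{if }A\le C\text{ in }\overline{\mathcal N}^+.\tag{6}$$

For $X\in\mathcal N^+$ put $\lceil X\rceil_\varepsilon=\varepsilon\sum_{k\ge0}\chi_{(k\varepsilon,\infty)}(X)$. The sum is finite, and $X\le\lceil X\rceil_\varepsilon\le X+\varepsilon$.

**Lemma 1.**

(a) *For finite chains of projections $(Q_j)$ and $(R_k)$, there is a unitary $U$ with $T(Q_jUR_kU^*)=\min\{T(Q_j),T(R_k)\}$ for all $j,k$.*

(b) *If $X,Y\in\overline{\mathcal N}^+$ and $\chi_{(r,\infty)}(X)\precsim\chi_{(r,\infty)}(Y)$ for all $r\ge0$, then $\|X\|\le\|Y\|$ for every symmetric norm.*

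*Proof.* (a) After cutting by finitely many central projections, we may list the elements $T(Q_j),T(R_k)$ as $t_1\ge\dots\ge t_N$. By comparison, choose projections $S_1\ge\dots\ge S_N$ with $T(S_i)=t_i$. Each given chain is unitarily conjugate to a subchain of $(S_i)$, and $T(S_iS_l)=\min\{t_i,t_l\}$.

(b) By truncation we may assume that $X,Y$ are bounded. Apply (a) to $R_k=\chi_{(k\varepsilon,\infty)}(X)$ and $Q_k=\chi_{(k\varepsilon,\infty)}(Y)$. Then $T(Q_k^\perp UR_kU^*)=0$, so $UR_kU^*\le Q_k$. Thus $UXU^*\le Y+\varepsilon$. Take norms and let $\varepsilon\to0$. ∎

The next lemma is a centre-valued Ky Fan principle; see [HN] for the general theory. The proof uses the transfers of Hardy, Littlewood and Pólya.

**Lemma 2.** *Let $P_1,\dots,P_m$ be projections with sum $1$, and put $Q_j=P_1+\dots+P_j$. Let $W=\sum w_jP_j$ with scalars $w_1\ge\dots\ge w_m\ge0$. If $S\in\mathcal N^+$ and $T(Q_jW)\le T(Q_jS)$ for all $j$, then $\|W\|\le\|S\|$ for every symmetric norm.*

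*Proof.* Let $\mathcal C$ be the operator-norm closed convex hull of the unitary orbit of $S$. It suffices to find $X\in\mathcal C$ with $X\ge W$.

For a projection $P$, put $D_P(X)=zP+P^\perp XP^\perp$. Here $zP$, with $z\in\mathcal Z$, is the centre-valued trace of $PXP$ in $P\mathcal NP$, so that $zT(P)=T(PX)$. By pinching and Dixmier's averaging theorem in $P\mathcal NP$, the map $D_P$ preserves $\mathcal C$. Moreover,
$$(1-c)X+cD_P(X)\in\mathcal C\qquad(X\in\mathcal C,\ c\in\mathcal Z,\ 0\le c\le1).\tag{7}$$
Indeed, if $c$ is a projection, this element is $D_{cP}(X)$. A general $c$ is a norm limit of convex combinations of central projections.

Applying $D_{P_1},\dots,D_{P_m}$ to $S$ gives $X=\sum z_jP_j\in\mathcal C$ with $t_jz_j=T(P_jS)$, where $t_j=T(P_j)$. Regard elements of $\mathcal Z$ as measurable functions and put $s_j=t_j(z_j-w_j)$. By hypothesis, $s_1+\dots+s_j\ge0$ for all $j$.

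For $i<j$, define the *transfer* $(i,j)$ as follows. Let $\delta=\min\{(s_i)_+,(s_j)_-\}$. Where $\delta>0$, replace $z_i,z_j$ by $z_i'=z_i-\delta/t_i$ and $z_j'=z_j+\delta/t_j$. Elsewhere change nothing. This preserves $t_iz_i+t_jz_j$, and where $\delta>0$ we have
$$z_i>z_i'\ge w_i\ge w_j\ge z_j'>z_j.$$
So the transfer has the form (7) with $P=P_i+P_j$. Take $c=1-(z_i'-z_j')/(z_i-z_j)$ where $\delta>0$, and $c=0$ elsewhere.

For $j=2,\dots,m$ in turn, perform the transfers $(1,j),\dots,(j-1,j)$. Before stage $j$ we have $s_1,\dots,s_{j-1}\ge0$ by induction, and the sum $s_1+\dots+s_j\ge0$ has not changed. Hence $s_1,\dots,s_j\ge0$ after stage $j$. At the end, $z_j\ge w_j$ on the central support of $P_j$ for every $j$, so $X\ge W$. ∎

## 3. Proof of Theorem A

**Proposition 3.** *Let $\varphi:[0,\infty)\to[0,\infty]$ be nonincreasing and let $\alpha,\beta>0$. Suppose that*
$$\operatorname{Tr}\varphi(A+B)\le\alpha\operatorname{Tr}\varphi(A)+\beta\operatorname{Tr}\varphi(B)\tag{8}$$
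*for positive matrices of all sizes. Let $A,B\in\mathcal N^+$ have spectral measures vanishing on $\{\varphi=\infty\}$. Then, for every symmetric norm,*
$$\|\varphi(A+B)\|\le\alpha\|\varphi(A)\|+\beta\|\varphi(B)\|.$$

*Proof.* Put $C=A+B$. By (6), $\varphi(C)\in\overline{\mathcal N}^+$. In Steps 1 and 2 we assume $\varphi(A),\varphi(B)\le M$ for a constant $M$. By (5) and (6), the same bound holds for $\varphi(C)$ and for $\varphi$ of any compression of $A$, $B$ or $C$.

*Step 1: for every projection $Q$,*
$$T\varphi(C_Q)\le\alpha T\varphi(A_Q)+\beta T\varphi(B_Q).\tag{9}$$

Assume $Q\ne0$ and apply Theorem H to $A_Q,B_Q$ in $Q\mathcal NQ$. The quantile function $a$ of $A_Q$ takes values in $\{\varphi\le M\}$. Its average over an interval lies between two of its values on that interval. So $\varphi$ of this average lies between the infimum and the supremum of $\varphi\circ a$ there. Since $\varphi\circ a$ is monotone,
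$$\Big|\tfrac1n\operatorname{Tr}\varphi(A_n)-\tau(\varphi(A_Q))/\tau(Q)\Big|\le M/n.$$
The same holds for $B_Q$ and $C_Q$. Letting $n\to\infty$ in (8) gives (9) with $\tau$ in place of $T$. Replacing $Q$ by $eQ$, for all central projections $e$, gives (9).

*Step 2: the bounded case.* Let $w_1>\dots>w_m=0$ be the multiples of $\varepsilon$ in $[0,M]$. Put $Q_0=0$ and
$$Q_j=\chi_{[w_j,\infty)}(\varphi(C)),\qquad W=\sum_j w_j(Q_j-Q_{j-1}).$$
Then $W\le\varphi(C)\le W+\varepsilon$. Since $Q_j$ commutes with $C$, we have $Q_jW\le\varphi(C_{Q_j})$.

Let $R_k=\chi_{(k\varepsilon,\infty)}(\varphi(A))$ and take $U$ from Lemma 1(a). The projection $\chi_{(k\varepsilon,\infty)}(\varphi(A_{Q_j}))$ lies under $Q_j$, and by (5) it is subequivalent to $R_k$. Hence, for all $j$,
$$T\varphi(A_{Q_j})\le\varepsilon\sum_k\min\{T(Q_j),T(R_k)\}=T\big(Q_jU\lceil\varphi(A)\rceil_\varepsilon U^*\big).$$
Choose $V$ in the same way for $B$. By (9), Lemma 2 applies with
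$$S=\alpha U\lceil\varphi(A)\rceil_\varepsilon U^*+\beta V\lceil\varphi(B)\rceil_\varepsilon V^*.$$
It gives $\|\varphi(C)\|\le\alpha\|\varphi(A)\|+\beta\|\varphi(B)\|+\varepsilon(1+\alpha+\beta)\|1\|$. Let $\varepsilon\to0$.

*Step 3: the general case.* We may assume that $\|\varphi(A)\|$ and $\|\varphi(B)\|$ are finite. Put
$$E=\chi_{(M,\infty)}(\varphi(A)),\qquad F=\chi_{(M,\infty)}(\varphi(B)),\qquad P=(E\vee F)^\perp.$$
Since $E\vee F-E\precsim F$,
$$\|P^\perp\|\le\|E\|+\|F\|\le\big(\|\varphi(A)\|+\|\varphi(B)\|\big)/M.$$
By (4) with $L=\{\varphi>M\}$, we have $\varphi(A_P),\varphi(B_P)\le M$. So Step 2 applies in $P\mathcal NP$ with the restricted norm. Using (5) and Lemma 1(b) in the first and last inequalities, we get for $s>0$
$$\begin{aligned}
\|\varphi(C)\wedge s\|&\le\|\varphi(C_P)+sP^\perp\|\\
&\le\alpha\|\varphi(A_P)\|+\beta\|\varphi(B_P)\|+s\|P^\perp\|\\
&\le\alpha\|\varphi(A)\|+\beta\|\varphi(B)\|+s\|P^\perp\|.
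\end{aligned}$$
Let $M\to\infty$ and then $s\to\infty$. ∎

*Proof of Theorem A.* Each condition in the theorem, applied to scalars, makes $\psi$ superadditive. Apart from the trivial case $\psi=0$, we may therefore assume that $\psi$ is nondecreasing and unbounded. Fix $p>0$ and put $\varphi=\psi^{-p}$. By (6) and Lemma 1(b), every derived anti-norm of exponent $p$ satisfies
$$\|\psi(A)\|_!\le\|\psi(C)\|_!\qquad(0\le A\le C).\tag{10}$$
In particular, (1) is automatic if a term on its right side vanishes.

*Fixed $p$.* For $x,y>0$, convexity of $t^{-p}$ gives
$$(x+y)^{-p}=\min_{0<\theta<1}\big(\theta^{1+p}x^{-p}+(1-\theta)^{1+p}y^{-p}\big),\tag{11}$$
with the minimum at $\theta=x/(x+y)$. Thus (1) holds for $(\operatorname{Tr}X^{-p})^{-1/p}$ on all matrix algebras if and only if
$$\text{(8) holds with }\alpha=\theta^{1+p},\ \beta=(1-\theta)^{1+p}\text{ for every }\theta\in(0,1).\tag{12}$$

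Assume (12). Proposition 3 and (11) give (1) for bounded $A,B$ and every derived anti-norm of exponent $p$. For unbounded $A,B$, (10) gives
$$\|\psi(A+B)\|_!\ge\|\psi(A\wedge s+B\wedge s)\|_!\ge\|\psi(A)\wedge\psi(s)\|_!+\|\psi(B)\wedge\psi(s)\|_!.$$
Letting $s\to\infty$ proves (1). The converse is trivial, so the second assertion is proved.

*All $p$.* Necessity of $(M_n)$ follows from $(\frac1n\operatorname{Tr}X^{-p})^{-1/p}\to\det^{1/n}X$ as $p\downarrow0$.

Conversely, let $\psi\in\mathfrak M$. We verify (12) for every $p$. Let $a_i,b_i,c_i$ be the eigenvalues of $\psi(A),\psi(B),\psi(A+B)$ in increasing order. We may assume $a_1,b_1>0$. Put
$$d_i=(a_i/\theta)^\theta\big(b_i/(1-\theta)\big)^{1-\theta}.$$
Compress $A$ and $B$ to the span of eigenvectors for the $k$ smallest eigenvalues of $A+B$. Then $(M_k)$, Cauchy interlacing and the weighted arithmetic-geometric mean inequality give
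$$\prod_{i\le k}c_i^{1/k}\ge\prod_{i\le k}a_i^{1/k}+\prod_{i\le k}b_i^{1/k}\ge\prod_{i\le k}d_i^{1/k}.$$
So $(-\log c_i)$ is weakly majorized by $(-\log d_i)$. Applying the increasing convex function $e^{pt}$, we obtain
$$\sum c_i^{-p}\le\sum d_i^{-p}\le\theta^{1+p}\sum a_i^{-p}+(1-\theta)^{1+p}\sum b_i^{-p}.$$
This is (12). ∎

## 4. Proof of Theorem B

**(a)** The inclusion $\mathcal S\subset\mathfrak M$ follows from [BH, Corollary 7.4] for the normalized trace norm on $\mathbb M_n$, by letting $p\downarrow0$.

If $h\ge0$ is nondecreasing, Weyl's monotonicity principle gives
$$\det h(A+B)\ge\max\{\det h(A),\det h(B)\}.$$
Multiplying $(M_n)$ for $\psi$ by $\det^{1/n}h(A+B)$ therefore yields $(M_n)$ for $h\psi$. Taking $\psi(t)=t$ gives all star-shaped functions.

Now let $\psi(t)=t(t+\sin t)$, which is star-shaped. Suppose $\psi=f\circ g$ as in the definition of $\mathcal S$. Since $\psi>0$ on $(0,\infty)$, the function $g$ is an increasing bijection of $[0,\infty)$, and $F=\log f$ is finite and concave on $(0,\infty)$. Taking right derivatives,
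$$(\log\psi)'(t)=F'_+(g(t))\,g'_+(t),$$
where the first factor on the right is positive and nonincreasing. The left side equals $1/t$ at $t=(2k-1)\pi$ and $3/t$ at $t=2k\pi$. Hence
$$g'_+(2k\pi)\ge\tfrac32\,g'_+((2k-1)\pi)\qquad(k\ge1).$$
As $g'_+$ is nondecreasing, $g$ grows at least exponentially. Superadditivity gives $f(s)\ge\lfloor s\rfloor f(1)$, so $\psi$ also grows at least exponentially. This is a contradiction.

**(b)** Put $N=n+1$. Choose $\delta_1,\dots,\delta_N\in(0,1)$ such that $1,\delta_1,\dots,\delta_N$ are linearly independent over $\mathbb Q$. Put $s=\sum\delta_i$, $\beta_i=N+i-1$ and $B_0=\operatorname{diag}(\beta_1,\dots,\beta_N)$.

By the converse of the interlacing theorem [HJ, §4.3], there is a positive rank-one matrix $R$ such that $B_0+R$ has eigenvalues $\beta_i+\delta_i$. Then $\operatorname{Tr}R=s$. Put $A_0=N1+R$ and
$$S_1=\{\beta_1,\dots,\beta_N,N+s\}\subset[N,2N),\qquad S_2=\{N+\beta_i+\delta_i:i\le N\}\subset[2N,3N).$$
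Let $d_j(t)=\operatorname{dist}(t,S_j)$. For $A,B\in\mathbb M_k^+$ put
$$G(A,B)=\tfrac1k\operatorname{Tr}\big(d_1(A)+d_1(B)+2d_2(A+B)\big).$$
Then $G(A_0,B_0)=0$.

Suppose $G(A,B)=0$ in size $k$. Let $n_i$ be the multiplicity of $N+\beta_i+\delta_i$ in $A+B$, and let $l$ be the total multiplicity of $N+s$ in $A$ and $B$. Taking traces gives $\sum(n_i-l)\delta_i\in\mathbb Z$. So every $n_i$ equals $l$, and $k=Nl$. Thus $G$ never vanishes in sizes $k\le n$. By compactness there is $\eta>0$ such that
$$G(A,B)\ge3\eta\qquad(k\le n,\quad N\le A,B\le2N).$$

Define
$$\psi(t)=\begin{cases}0,&0\le t<N,\\ \exp\big(\varepsilon(2t-d_1(t))\big),&N\le t<2N,\\ 2\exp\big(\varepsilon(t+d_2(t)-\eta)\big),&2N\le t<3N,\\ 2^t,&t\ge3N.\end{cases}$$
The functions $d_j$ are $1$-Lipschitz. So for small $\varepsilon>0$, $\psi$ is nondecreasing and is at most $3$ on $[0,3N)$. It follows that $\psi(t)\ge2^n\psi(t-N)$ for $t\ge3N$.

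Let $A,B\in\mathbb M_k^+$ with $k\le n$. There are three cases.

- If $A$ or $B$ has an eigenvalue below $N$, one determinant on the right of $(M_k)$ vanishes. Then $(M_k)$ follows from Weyl monotonicity.
- Suppose $A,B\ge N$ and the largest eigenvalue $c$ of $A+B$ is at least $3N$. Then $A,B\le c-N$. With Weyl monotonicity for the other eigenvalues, this gives $\det\psi(A+B)\ge2^n\max\{\det\psi(A),\det\psi(B)\}$, which implies $(M_k)$.
- Otherwise the spectra of $A,B$ lie in $[N,2N)$ and that of $A+B$ lies in $[2N,3N)$. Expanding the exponentials gives, uniformly in $A,B$,
$${\det}^{1/k}\psi(A+B)-{\det}^{1/k}\psi(A)-{\det}^{1/k}\psi(B)=\varepsilon\big(G(A,B)-2\eta\big)+O(\varepsilon^2).$$
This is positive for small $\varepsilon$.

The last expansion also applies to $A_0,B_0$ in size $N$, where it equals $-2\eta\varepsilon+O(\varepsilon^2)$. So $(M_{n+1})$ fails for small $\varepsilon$. ∎

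## 5. Proof of Theorem C

The main step is an exact Jensen inequality.

**Theorem 4.** *Let $g$ be continuous, convex and nondecreasing on a nondegenerate interval $J$. Let $A,Y\in\overline{\mathcal N}$ be self-adjoint, with $\chi_J(A)=1$. Suppose that $Y\ge\ell(A)$ for every supporting line $\ell$ of $g$ at an interior point of $J$. Then $Y\ge Ug(A)U^*$ for some unitary $U\in\mathcal N$.*

*Proof.* These supporting lines are nondecreasing, and their supremum on $J$ is $g$. For $\mathcal N=\mathbb M_n$, Weyl monotonicity therefore gives $\lambda_i(Y)\ge g(\lambda_i(A))$ for all $i$, which suffices.

In Steps 1–4, $\mathcal N$ is a II$_1$ factor and $\tau(1)=1$. Write
$$A=\int_0^1a\,dE,\qquad Y=\int_0^1y\,dF.$$
Here $a:(0,1)\to J$ and $y:(0,1)\to\mathbb R$ are nondecreasing and right-continuous. The spectral measures $E,F$ take values in $\mathcal N$ and satisfy $\tau(E(S))=\tau(F(S))=|S|$, the Lebesgue measure of $S$. Put $X=g(A)$ and $x=g\circ a$.

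*Step 1: the contact set.* For $u<v$, the projection $E(u,1)\wedge F(0,v)$ has trace at least $v-u$. For any subprojection $P$ of it and any of the lines $\ell$,
$$\ell(a(u))P\le P\ell(A)P\le PYP\le y(v)P.\tag{13}$$
Hence $x(u)\le y(v)$, and so $x\le y$.

Call an interval $I$ *separated* if $\sup_Ix\le\inf_Iy$. Let $G$ be the union of all separated open intervals, and let $D=(0,1)\setminus G$.

An interval on which $x$ is constant is separated. So each level set of $x$ meets $D$ in at most two points. Also, $x=y$ at every point of $D$ where both functions are continuous. Removing a countable set from $D$, we obtain a Borel set $D_0$ such that, for $t\in D_0$:

- $x(t)=y(t)$, and neither $x$ nor $y$ takes this value elsewhere;
- $a(t)$ is interior to $J$, and $g'(a(t))$ exists and is positive.

Indeed, besides the discontinuity points, only countably many values of $x$ must be excluded. They are the values taken more than once by $x$ or $y$, the minimum of $g$, and the values of $g$ at endpoints and at points of non-differentiability.

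*Step 2: for every open set $O\subset\mathbb R$,*
$$E\big(D_0\cap x^{-1}(O)\big)\le\chi_O(Y).\tag{14}$$

Put $R=1-\chi_O(Y)$. The measure $S\mapsto\tau(RE(S))$ has a density $\sigma$ with $0\le\sigma\le1$. We must show that $\sigma=0$ almost everywhere on $D_0\cap x^{-1}(O)$. Almost every point $u$ of this set is a density point of $D_0$, a Lebesgue point of $\sigma$, and a point where $a$ has a finite derivative. Fix such a $u$. Put $m=g'(a(u))>0$ and $\ell(s)=x(u)+m(s-a(u))$.

Choose a decreasing sequence $v_k\in D_0$ with $2^k(v_k-u)\to1$. The numbers $b_k=a(v_k)-a(u)$ are positive and $O(2^{-k})$. Therefore
$$b_{k+1}\le\tfrac34b_k\tag{15}$$
for infinitely many $k$. All limits below are taken along these $k$. Abbreviate
$$v=v_k,\qquad b=b_k,\qquad h=v-u,\qquad I=(u,v),\qquad I'=(u,v_{k+1}).$$

On $I$ we have $0\le y-x\le x(v)-x(u)=O(b)$, and $y-x$ vanishes outside a set of measure $o(h)$. Also $x-\ell\circ a=o(b)$ uniformly on $I$. Hence
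$$\int_I(y-\ell\circ a)\,dt=o(bh).\tag{16}$$

Choose $P\le E(u,1)\wedge F(0,v)$ with $\tau(P)=h$. By (13), $PAP$ and $PYP$ are bounded. The measure $\tau(PF(\cdot))$ has mass $h$, has density at most $1$, and is carried by $(0,v)$. Since $y$ is nondecreasing, $\tau(PYP)\le\int_Iy$. With (13) and (16), this gives
$$m\Big(\tau(PAP)-\int_Ia\,dt\Big)\le\int_I(y-\ell\circ a)\,dt=o(bh).\tag{17}$$

Let $\rho$ be the density of $\tau(PE(\cdot))$. Then $0\le\rho\le1$, $\int\rho=h$, and $\rho=0$ on $(0,u)$. Thus
$$\tau(PAP)-\int_Ia\,dt=\int_u^1\big(a(t)-a(v)\big)\big(\rho(t)-\chi_I(t)\big)\,dt.$$
The integrand is nonnegative. By (15), it is at least $\frac b4(1-\rho)$ on $I'$. So (17) yields
$$\|P^\perp E(I')\|_2^2=\int_{I'}(1-\rho)\,dt=o(h),\tag{18}$$
where $\|Z\|_2^2=\tau(Z^*Z)$.

Since $y(v)=x(v)\to x(u)\in O$, there is $d>0$ with $dR\le|y(v)-Y|$ for all large $k$. As $P\le F(0,v)$, (13) gives
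$$d\,PRP\le P|y(v)-Y|P=P(y(v)-Y)P\le\big(x(v)-x(u)\big)P.$$
So $\|RP\|_\infty\to0$. Together with (18),
$$\|RE(I')\|_2\le\|RP\|_\infty\|E(I')\|_2+\|P^\perp E(I')\|_2=o(h^{1/2}).$$
Thus $\int_{I'}\sigma=o(h)$, while $|I'|/h\to\frac12$. Hence $\sigma(u)=0$, which proves (14).

*Step 3: equality on the contact set.* Put $Q=E(D_0)$. For $r\in\mathbb R$, (14) gives
$$\chi_{(-\infty,r)}(X)Q\le\chi_{(-\infty,r)}(Y),\qquad\chi_{(r,\infty)}(X)Q\le\chi_{(r,\infty)}(Y).$$
The two left sides add up to $Q$, because $x$ is injective on $D_0$. Hence $\chi_{(-\infty,r)}(Y)Q=\chi_{(-\infty,r)}(X)Q$. The right side is self-adjoint, so $Q$ commutes with $Y$, and $YQ=XQ$.

The set $\Sigma=x(D_0)$ is Borel, being an injective Borel image. It satisfies $x^{-1}(\Sigma)=y^{-1}(\Sigma)=D_0$. So
$$F(D_0)Q=\chi_\Sigma(Y)Q=\chi_\Sigma(X)Q=Q.$$
Since $F(D_0)$ and $Q$ have the same trace, $F(D_0)=Q$.

*Step 4: the unitary.* Cover $G$ by countably many separated open intervals and make them disjoint. Up to a countable set, $G$ is then a disjoint union of separated open intervals $I_j$. Choose partial isometries $U_j\in\mathcal N$ from $E(I_j)$ onto $F(I_j)$. By Step 3, $U=Q+\sum_jU_j$ is unitary.

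Both $UXU^*$ and $Y$ commute with $Q$ and with every $F(I_j)$. They agree on $Q$. On $F(I_j)$ we have
$$UXU^*\le\sup_{I_j}x\le\inf_{I_j}y\le Y.$$
This proves the theorem for factors.

*Step 5: general $\mathcal N$.* We use measurable selection, as in [BH, §3]. For self-adjoint affiliated operators $H,K$, put
$$H_n=H\chi_{[-n,n]}(H),\qquad K_n=K\chi_{[-n,n]}(K),\qquad Q_n=\chi_{[-n,n]}(H)\wedge\chi_{[-n,n]}(K).$$
By finiteness, $Q_n\uparrow1$. The positive cone is closed in the measure topology, so
$$H\le K\iff Q_n(K_n-H_n)Q_n\ge0\ \text{ for all }n.\tag{19}$$
The meet of projections $P,P'$ is the strong limit of $(PP'P)^k$. Thus (19) expresses the order by countably many Borel conditions on bounded operators.

Let $\mathcal N=\int^\oplus_\Omega\mathcal N_\omega\,d\nu(\omega)$ be the central decomposition into finite factors over a standard measure space. After splitting $\Omega$ by dimension and discarding a null set, we may assume that the fibre Hilbert space is constant and that all fields are Borel. By (19), an operator inequality holds if and only if it holds in almost every fibre.

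Apply this to a countable dense family of supporting lines and pass to limits. The hypotheses of the theorem then hold for $A_\omega,Y_\omega$ for almost every $\omega$. Consider
$$\{(\omega,U):U\in\mathcal N_\omega\text{ unitary},\ Ug(A_\omega)U^*\le Y_\omega\}.$$
Membership in $\mathcal N_\omega$ means commuting with countably many Borel fields that generate $\mathcal N_\omega'$. So by (19) this set is Borel, the unitary group carrying the strong topology. By the factor case, almost all its sections are nonempty. The Jankov–von Neumann theorem [Ke, 18.1] gives a measurable section $\omega\mapsto U_\omega$. Take $U=\int^\oplus U_\omega\,d\nu(\omega)$. ∎

*Proof of Theorem C.* We follow the factorization argument of [AB]. Put $C=A+B$. The kernel of $C$ is contained in those of $A$ and $B$. On it, (2) and (3) read $0\ge0$ and $f(0)\le2f(0)$. So we may assume that $\ker C=0$, and then $C$ is invertible in $\overline{\mathcal N}$. Put
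$$Z_1=C^{-1/2}A^{1/2},\qquad Z_2=C^{-1/2}B^{1/2}.$$
Then $Z_1Z_1^*+Z_2Z_2^*=1$, so the $Z_i$ are contractions. Also $Z_1^*CZ_1=A$ and $Z_2^*CZ_2=B$.

For $W\in\overline{\mathcal N}$, the operators $W^*W$ and $WW^*$ are unitarily equivalent, since $\mathcal N$ is finite. Apply this to $W=\phi(C)^{1/2}Z_i$, where $\phi$ is $g$ or $f$. We obtain unitaries $V_1,V_2$ with
$$\phi(C)=V_1Z_1^*\phi(C)Z_1V_1^*+V_2Z_2^*\phi(C)Z_2V_2^*.\tag{20}$$

The function $g$ is continuous and nondecreasing. Each supporting line $\ell(t)=mt+c$ has $c\le0$, so
$$Z_1^*g(C)Z_1\ge mA+cZ_1^*Z_1\ge\ell(A).$$
By Theorem 4, $Z_1^*g(C)Z_1$ dominates a unitary conjugate of $g(A)$. The same holds for $Z_2$ and $B$, and (20) gives (2).

The function $f$ is nondecreasing, and it is continuous on $(0,\infty)$. Let $P$ be the support projection of $A$, so that $Z_1=Z_1P$. Each supporting line $\ell$ of $f$ has $\ell(0)\ge0$. Hence $Y=Z_1^*f(C)Z_1$ satisfies $Y\le\ell(A)P$. Apply Theorem 4 in $P\mathcal NP$ to $-A$, $-Y$ and the function $-f(-t)$ on $(-\infty,0)$. Extending the resulting unitary by $P^\perp$ gives
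$$Y\le Uf(A)PU^*\le Uf(A)U^*.$$
The same argument applies to $B$, and (20) gives (3). ∎

## 6. Two further remarks

**Jensen's inequality for positive maps.** Let $\Phi$ be a unital positive map from a unital $C^*$-algebra into $\mathcal N$. Let $H$ be self-adjoint, and let $g$ be continuous, convex and nondecreasing on an interval containing its spectrum. Then $\Phi(g(H))\ge\ell(\Phi(H))$ for every supporting line $\ell$. So Theorem 4 gives
$$\Phi(g(H))\ge Ug(\Phi(H))U^*$$
for a unitary $U\in\mathcal N$. For the matrix case see [BL].

**The anti-Fatou property.** In [BH, Remark 6.8] it is left open whether a fully symmetric anti-norm on a diffuse algebra satisfies $\|A_n\|_!\downarrow\|A\|_!$ whenever $A_n\downarrow A$ in measure and $\|A_n\|_!<\infty$. It need not.

Let $\tau(1)=1$, let $\lambda_t$ denote the decreasing eigenvalue function, and let $\Delta$ be the Fuglede–Kadison determinant. Put
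$$\|X\|_!=\min\Big\{\Delta(X),\int_{1/2}^1\lambda_t(X)\,dt\Big\}.$$
This is a fully symmetric anti-norm, being the minimum of two such anti-norms [BH, Example 6.3 and Corollary 6.14]. Choose $A$ with $\lambda_t(A)=e^{1/t}$ for $t<3/4$ and $\lambda_t(A)=0$ otherwise. Then $\Delta(A\wedge s)=0$ for all $s$, so $\|A\|_!=0$. But $\Delta((A+1/n)\wedge s)\to\infty$ as $s\to\infty$, so
$$\|A+1/n\|_!=\int_{1/2}^{3/4}e^{1/t}\,dt+\frac1{2n}.$$
These values are finite and do not tend to $0$.
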